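# A short proof that testable bounded-degree properties are random order streamable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monemizadeh, Muthukrishnan, Peng and Sohler proved that every constant-query testable property of bounded-degree graphs can be tested in constant space in one pass over a random order edge stream. We give a short, self-contained proof. We run the tester directly on the stream, give it incomplete answers, and attach a signed weight to its output. By inclusion–exclusion, all runs with incomplete answers cancel in expectation, and Chebyshev's inequality finishes the proof. For fixed degree, the proof also lowers the space for a $q$-query tester from the original triply exponential bound to $q^{O(q)}$ words.

## 1. Introduction

### The theorem

A graph on $[n]=\{1,\dots,n\}$ is *$d$-bounded* if its maximum degree is at most $d$. A property $\Pi$ of such graphs is a family closed under isomorphism. A graph is *$\varepsilon$-far* from $\Pi$ if more than $\varepsilon dn$ edge insertions and deletions are needed to obtain a member of $\Pi$. A *tester* accepts members of $\Pi$ and rejects $\varepsilon$-far graphs, each with probability at least $2/3$.

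In the *adjacency list model*, a query asks for the $j$th neighbour of a vertex. In the *random order model*, the algorithm reads the edges once, in uniformly random order. Space is measured in words of $O(\log n)$ bits. As in [MMPS17], an algorithm in either model may be chosen separately for each $n,d,\varepsilon$. It is not told the number of edges.

**Theorem 1.** *If a property of $d$-bounded graphs is testable with $q=q(\varepsilon,d)$ adjacency list queries, then it is testable in the random order model with $(2dq)^{O(dq)}$ words of space.*

This is the main theorem of [MMPS17] (Theorem 1.1 there), with a smaller constant. The given tester may be adaptive and have two-sided error. Its running time and memory are unrestricted.

### Previous proofs

The proof in [MMPS17] has three parts.

1. It imports a canonical tester [CPS16, GR11, GT03], whose decision depends on the isomorphism types of a few random radius-$k$ neighbourhoods, called *$k$-discs*. Here $k=\Theta(q)$.
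2. It estimates the frequencies of all $N$ disc types. To do so it inverts a triangular system relating observed discs to true discs, and controls the errors by induction over the types.
3. It converts these estimates into an acceptance probability by a perturbation analysis of the multivariate hypergeometric distribution.

The resulting space bound is exponential in $N$, and so is triply exponential in $q$ when $d\ge3$.

Peng and Sohler [PS18] gave another way to do the second part. They collect a canonical breadth-first search in a short random prefix of the stream, check it against the remainder, and bound the probability of false positives. They note that, together with canonical testers, this reproves the theorem.

Several later papers treat related problems. Czumaj, Fichtenberger, Peng and Sohler [CFPS20] handle one-sided testers in general graphs, again through canonical testers. Saxena, Singer, Sudan and Velusamy [SSSV25] adapt the estimator of [MMPS17] to neighbourhoods of edges. Timestamp methods also give algorithms for sampling random walks [KKP22] and small components [CKKP22].

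### What is new

The new ingredient is an explicit, exactly unbiased estimator for the output of an arbitrary adaptive tester (Lemma 4). With it, the proof needs no canonical tester theorem, disc types, linear system, timestamps or analysis of false positives. To my knowledge, the singly exponential bound in Theorem 1 is also new.

The basic difficulty is that the edges at a newly discovered vertex may already have passed. The stream can show that some edges are present, but it cannot show that none were missed. We get around this with the identity

$$
\sum_{S:\;A\subseteq S\subseteq F}(-1)^{|S\setminus A|}=(1-1)^{|F\setminus A|}=
\begin{cases}1&\text{if }A=F,\\ 0&\text{if }A\subsetneq F.\end{cases}
\tag{1}
$$

Think of $F$ as the true answer to a query and $A$ as the answer we give. The right side says that nothing was missed. Each term on the left asks only that the edges of $S$ be present.

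The other ingredients are standard. Randomly relabelling a tester's input goes back to [GT03, GR11]. Weighting an observation by its inverse probability is the method of Horvitz and Thompson [HT52], and alternating sums of such estimators are used in graph sampling [KW20]. The independence of distant explorations is used in [MMPS17]. The proof below relies on no cited result.

## 2. The proof

We prove a slightly more general statement.

**Theorem 2.** *Let $T$ be a randomized algorithm that makes at most $q$ adjacency list queries to any $d$-bounded graph on $[n]$, and then outputs $1$ (accept) or $0$ (reject). Let $p(G)$ be the probability that $T$ accepts a uniformly random relabelling of $G$, presented with sorted adjacency lists. For every $\delta\in(0,1)$, there is a random order algorithm that uses $(2dq)^{O(dq)}/\delta^2$ words and outputs a number $\hat p$ such that $|\hat p-p(G)|<\delta$ with probability at least $2/3$.*

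Theorem 1 follows at once. Having $\Pi$ and being $\varepsilon$-far from $\Pi$ are both invariant under relabelling. So a tester has $p(G)\ge2/3$ in the first case and $p(G)\le1/3$ in the second. Take $\delta=1/6$ and accept if $\hat p>1/2$.

To prove Theorem 2, assume $d,q\ge1$ and put

$$
L=(d+1)q,\qquad M=(3q)^{dq},\qquad s=\lceil 8M^2/\delta^2\rceil,\qquad n_0=sL^2(d+1)^{2q}.
$$

If $n<n_0$, we store the whole graph and look up the answer in a table of constant size. So assume $n\ge n_0$.

From now on, a query names a vertex and returns all edges at that vertex. This only makes queries more informative. By remembering answers and adding dummy queries, we may assume that $T$ queries exactly $q$ distinct vertices.

### Step 1. Start the tester at random vertices

Define an algorithm $T^*$ as follows. It draws a uniformly random list of $L$ distinct vertices, called *roots*. It then runs $T$, translating between the labels used by $T$ and the vertices of $G$ with a dictionary that is initially empty.

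- When $T$ queries an unused label, assign that label to the first unlabelled root.
- When an answer contains unlabelled vertices, take them in increasing order and give each a uniformly random unused label.

Each query labels at most $d+1$ vertices, so the roots never run out. Every vertex queried by $T^*$ is a root or appears in an earlier answer.

**Lemma 3.** *$T^*$ accepts $G$ with probability $p(G)$.*

*Proof.* At any moment, the run has used only an initial segment of the root list, and all vertices in that segment are labelled. Given the run so far, the first unlabelled root is therefore uniform among all unlabelled vertices. So both rules extend the dictionary exactly as revealing one more pair of a uniformly random bijection would. ∎

Let the *seed* $\omega$ consist of all the randomness of $T^*$, drawn in advance. Let $X(\omega)\in\{0,1\}$ be the output of $T^*$ on $G$ with seed $\omega$. Lemma 3 says that $\mathbb E X=p(G)$.

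### Step 2. Run the tester on the stream

A *trial* draws a seed, starts $T^*$, and makes one pass over the stream.

> **Trial.** For $i=1,\dots,q$:
>
> 1. Let $v_i$ be the next query of $T^*$. Let $E_i$ be the set of edges of $G$ that contain $v_i$ but none of $v_1,\dots,v_{i-1}$. (We do not know $E_i$, but we recognize its members when they arrive.)
> 2. Choose uniformly one of the $3^d$ pairs $I\subseteq J\subseteq[d]$.
> 3. Continue reading the stream, numbering the arriving edges of $E_i$ as $1,2,\dots$. Pause just after number $\max J$, or immediately if $J=\emptyset$. If the stream ends first, return $Z=0$.
> 4. Let $A_i\subseteq S_i$ be the sets of edges with numbers in $I$ and in $J$, respectively. Answer the query with the edges of $A_1\cup\dots\cup A_i$ that contain $v_i$.
>
> Let $f\in\{0,1\}$ be the output of $T^*$. Return
> $$
> Z=f\cdot W\cdot\prod_{i=1}^q(-1)^{|S_i\setminus A_i|},
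> \qquad\text{where}\quad
> W=3^{dq}\,\frac{(|S_1|+\dots+|S_q|)!}{|S_1|!\cdots|S_q|!}.
> $$

The first $i$ answers may be wrong for $G$, but they are correct for the $d$-bounded graph with edge set $A_1\cup\dots\cup A_i$. Hence $T^*$ always runs normally. The multinomial coefficient in $W$ is at most $q^{dq}$, so $|Z|\le M$.

**Lemma 4.** *For every seed $\omega$, we have $\mathbb E[Z\mid\omega]=X(\omega)$.*

*Proof.* Fix $\omega$. Then $v_i$ and $E_i$ are determined by $A_1,\dots,A_{i-1}$, and $f$ is determined by $A=(A_1,\dots,A_q)$. None of them depends on the sets $S_i$. Call a sequence $(A_i,S_i)_{i\le q}$ a *history* if $A_i\subseteq S_i\subseteq E_i$ for all $i$.

We claim that the trial completes with a given history with probability exactly $1/W$. For this to happen, all of $S_i$ must arrive before all of $S_j$ whenever $i<j$. These sets are disjoint, so such an order has probability

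$$
\frac{|S_1|!\cdots|S_q|!}{(|S_1|+\dots+|S_q|)!}.
$$

Fix such an order, and suppose the first $i-1$ rounds have followed the history. The trial is then paused just after the last edge of $S_1\cup\dots\cup S_{i-1}$, or at the start if this set is empty. So all of $S_i$ is still to come. Since $|E_i|\le d$, exactly one of the $3^d$ pairs $(I,J)$ selects $(A_i,S_i)$. The $q$ rounds thus contribute a factor $3^{-dq}$, which proves the claim.

The weight $W$ cancels this probability. Summing over histories gives

$$
\mathbb E[Z\mid\omega]=\sum_{A}f(A)\prod_{i=1}^q\ \sum_{S_i:\;A_i\subseteq S_i\subseteq E_i}(-1)^{|S_i\setminus A_i|}.
$$

By (1), the only surviving term is the one with $A_i=E_i$ for every $i$. In that term every answer is correct for $G$, so its value is $X(\omega)$. ∎

### Step 3. Average

Run $s$ trials in parallel on the same stream, with independent random choices. Output the average $\hat p$ of their values. By Lemmas 3 and 4, $\mathbb E\hat p=p(G)$.

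Let $B(\omega)$ be the set of vertices within distance $q$ of the roots of $\omega$. The vertex $v_i$ is always within distance $i-1$ of a root. So the value of a trial with seed $\omega$ depends only on its own pairs $(I,J)$ and on the relative order of the edges inside $B(\omega)$.

Consider two trials, with seeds $\omega,\omega'$ and values $Z,Z'$. Disjoint sets of edges have independent relative orders. Therefore, if $B(\omega)$ and $B(\omega')$ are disjoint, Lemma 4 gives

$$
\mathbb E[ZZ'\mid\omega,\omega']=X(\omega)X(\omega').
\tag{2}
$$

If the two sets meet, then some root of $\omega'$ is within distance $2q$ of some root of $\omega$. This has probability at most $L^2(d+1)^{2q}/n\le1/s$. Since $ZZ'\le M^2$ and $X\ge0$, we get $\mathbb E[ZZ']\le p(G)^2+M^2/s$.

Thus each trial has variance at most $M^2$, and any two trials have covariance at most $M^2/s$. It follows that

$$
\operatorname{Var}\hat p\le 2M^2/s\le\delta^2/4.
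$$

By Chebyshev's inequality, $|\hat p-p(G)|<\delta$ with probability at least $3/4$.

**Space.** Apart from the workspace of $T^*$, a trial stores $O(dq)$ words. That workspace can be bounded whatever $T$ does. Number the vertices in the order in which $T^*$ meets them, roots first; there are at most $2L$ of them. Once the coins of $T$ and the label choices are fixed, $T^*$ is a decision tree of depth $q$. Its queries are numbers in $[2L]$, and its answers are sets of at most $d$ such numbers. Such a tree takes $(2dq)^{O(dq)}$ bits.

So a seed is just a root list and an independent random tree from a set of constant size. The distribution of the tree does not depend on $G$. We build it into the algorithm, as [MMPS17] does with the canonical tester's list of rejecting patterns. The slack between $3/4$ and $2/3$ allows all random choices to be approximated with fair bits. In total, the $s$ trials use $(2dq)^{O(dq)}/\delta^2$ words.

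This proves Theorems 2 and 1. ∎

## 3. Remarks

**Less random orders.** It suffices that every set of at most $2dq$ edges arrives in uniformly random relative order. Indeed, a history involves at most $dq$ edges, so the proof of Lemma 4 is unchanged. For (2), expand $ZZ'$ over pairs of histories. The two order conditions concern disjoint sets with at most $2dq$ edges in total, so they are still independent. This covers the limited-independence orders mentioned in [MMPS17]. We do not treat their more general "locally random" orders, which are not part of their main theorem.

**Approximation algorithms.** Suppose an isomorphism-invariant parameter $\theta(G)\in[0,1]$ can be estimated within $\varepsilon$, with probability $2/3$, using a constant number of queries. Let $T$ take the median of $O(\log(1/\varepsilon))$ estimates, clip it to $[0,1]$, and accept with that probability. Then $|p(G)-\theta(G)|\le2\varepsilon$, so Theorem 2 estimates $\theta(G)$ within $3\varepsilon$ in constant space. For example, Nguyen and Onak [NO08] estimate the maximum matching size of a $d$-bounded graph within $\varepsilon n$ using a number of queries that depends only on $d$ and $\varepsilon$. We therefore recover the constant-space additive approximation of maximum matching size from [MMPS17].

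**Exponential space is necessary in Theorem 2.** Consider a disjoint union of $n/2k$ paths on $k$ vertices and either $n/2k$ cycles of length $k$ or $n/4k$ cycles of length $2k$. Assadi and Sundaresan [AS23, Result 1] show that, for a suitable $k=\Theta(\log n)$, distinguishing the two cases in a random order stream takes $\Omega(n)$ bits. On the other hand, $q=O(k)$ queries suffice: explore the components of a few random vertices. So any general simulation needs $2^{\Omega(q)}$ words, already for $d=2$ and $\delta=1/6$. For fixed $d\ge2$, the bound in Theorem 2 is thus optimal up to a factor $O(\log q)$ in the exponent.
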